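\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\EU}{\mathbb E^{\mathbb U}}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Averages over classical orthogonal ensembles by comparison with Bernstein--Szeg\H{o} weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Claeys, Glesner, Minakov and Yang found the asymptotics of multiplicative averages over the orthogonal groups for symbols with merging Fisher--Hartwig singularities and for symbols with a gap. We give elementary proofs of their theorems, with the same uniformity and the same error terms. We replace the symbol by $|p|^{-2}$, where $p$ is an explicit polynomial, and control the effect of this replacement by Jensen's inequality. No Riemann--Hilbert problem, parametrix or clustering of singularities is needed. Fahs's uniform estimate for Toeplitz determinants, an input to the original proof, is obtained along the way.
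\end{abstract}

\section{Introduction}

A Haar distributed orthogonal matrix of size $2n+j$ and determinant $\pm1$, where $(j,\pm)$ is one of $(0,+)$, $(2,-)$, $(1,+)$, $(1,-)$, has $j$ deterministic eigenvalues and $n$ random pairs $e^{\pm i\theta_k}$. By Weyl's formula, the density of the angles on $[0,\pi]^n$ is proportional to
\begin{equation}\label{weyl}
\prod_{k<l}(\cos\theta_k-\cos\theta_l)^2\prod_{k=1}^n w(\theta_k)^2,\qquad
w(\theta)=1,\quad \sin\theta,\quad \sin\tfrac\theta2,\quad \cos\tfrac\theta2,
\end{equation}
respectively. Let $g\ge0$ be integrable on the unit circle $\T$, not almost everywhere zero, and even in the sense that $g(z)=g(\bar z)$. We study
\[
\E_n^{(j,\pm)}[g]=\E\prod_{k=1}^n g(e^{i\theta_k}).
\]
In \cite{CGMY} this is written $\E_n^{(j,\pm)}[f]$, with $g(z)=f(z)f(\bar z)$. The corresponding average over the unitary group is the $N\times N$ Toeplitz determinant with symbol $g$, which we denote by $\EU_N[g]$.

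\paragraph{From orthogonal to unitary averages.}
Let $\Phi_N$ be the monic orthogonal polynomial of degree $N$ for the weight $g$ on $\T$, and let $\Phi_N^*(z)=z^N\overline{\Phi_N(1/\bar z)}$. The following identities are \cite[Proposition 1.1]{CGMY}. Closely related formulas appear in \cite{BR,DIK}.

\begin{proposition}\label{identities}
For $n\ge1$, the numbers $\Phi_N^*(\pm1)$ are positive and
\begin{gather*}
\E_n^{(0,+)}[g]^2=\frac{\EU_{2n}[g]}{\Phi^*_{2n-1}(1)\Phi^*_{2n-1}(-1)},\qquad
\E_n^{(2,-)}[g]^2=\Phi^*_{2n}(1)\Phi^*_{2n}(-1)\,\EU_{2n}[g],\\
\E_n^{(1,\pm)}[g]^2=\frac{\Phi^*_{2n}(\pm1)}{\Phi^*_{2n}(\mp1)}\,\EU_{2n}[g].
\end{gather*}
\end{proposition}

\paragraph{Earlier asymptotic results.}
For Fisher--Hartwig singularities at fixed positions, both kinds of averages were evaluated in \cite{DIK}. Merging singularities were treated in the unitary case by Claeys and Krasovsky \cite{CK} for two singularities, and by Fahs \cite{Fahs} for any number, up to a bounded factor. The orthogonal case is due to Claeys, Glesner, Minakov and Yang \cite{CGMY}; see also \cite{FK}. These works use Riemann--Hilbert analysis. In particular, \cite{CGMY} extracts $\Phi_N(\pm1)$ from the analysis in \cite{Fahs}, which groups the singularities into clusters and solves a model problem for each cluster.

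Other methods give related results. Bourgade and Falconet \cite{BF} prove Fisher--Hartwig asymptotics probabilistically. For circular beta ensembles, \cite{AN} contains a uniform upper bound for root singularities, and \cite{CMNN} gives asymptotics when the singularities are much further apart than $1/N$. Bradinoff and Duits \cite{BD} bound each cumulant uniformly in the positions. Their two-sided bounds for the determinant itself require a hypothesis that excludes Fisher--Hartwig symbols. To our knowledge, no proof of the theorems of \cite{CGMY} without Riemann--Hilbert analysis has appeared.

\paragraph{The method and its origins.}
Comparing a weight with $|p|^{-2}$ through an integral equation is Bernstein's method for regular weights \cite[Chapter XII]{Szego}. It also gives the localization principle in \cite{ADT}. Two-sided bounds for orthogonal polynomials with fixed root singularities go back to Badkov \cite{Badkov}, and separating the microscopic part of a singularity from a smooth part is an idea used in \cite{BF}.

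For our symbols $g|p|^2$ cannot be uniformly close to $1$. The point of this paper is that the bound $\int|\log(g|p|^2)|=\cO(1/N)$ suffices. Because this bound is additive over the factors of $g$, the relative positions of the singularities play no role in it. Apart from textbook facts on orthogonal polynomials and Hardy spaces, we use only the strong Szeg\H{o} theorem for analytic symbols.

\paragraph{Outline.}
Section \ref{sec:results} states the theorems, and Section \ref{sec:id} proves Proposition \ref{identities}. Section \ref{sec:comp} contains the two lemmas on which everything rests. The Fisher--Hartwig theorems are proved in Section \ref{sec:FH}, and the gap theorem in Section \ref{sec:gap}.

\section{Statement of results}\label{sec:results}

Throughout, $V(z)=\sum_kV_kz^k$ is analytic near $\T$, with $V_k=V_{-k}\in\mathbb R$. We write $A\asymp B$ if $A/B$ is bounded above and below by positive constants.

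\subsection{Symbols with Fisher--Hartwig singularities}

Let $z_j=e^{it_j}$ with $0\le t_1\le\dots\le t_m\le\pi$, and let $\alpha_j\ge0$ and $\beta_j\in i\mathbb R$. With principal branches, put
\begin{equation}\label{FH}
g(z)=e^{V(z)}|z-1|^{2\alpha_0}|z+1|^{2\alpha_{m+1}}
\prod_{j=1}^m\Big(-\frac z{z_j}\Big)^{\beta_j}\Big(-\frac{\bar z}{z_j}\Big)^{\beta_j}|z-z_j|^{2\alpha_j}|z-\bar z_j|^{2\alpha_j}.
\end{equation}
The next two results are Theorems 2.1 and 2.2 of \cite{CGMY}. Their implied constants depend only on $m$, $V$ and an upper bound for the $|\alpha_j|$ and $|\beta_j|$.

\begin{theorem}\label{thm1}
There is $M>0$ such that, as $n\to\infty$, uniformly for $M/n<t_1\le\dots\le t_m<\pi-M/n$,
\[
\frac{\E_n^{(0,+)}[g]}{\EU_{2n}[g]^{1/2}}=C_n(1+\cO(\epsilon_n)),\quad
\frac{\E_n^{(2,-)}[g]}{\EU_{2n}[g]^{1/2}}=C_n^{-1}(1+\cO(\epsilon_n)),\quad
\frac{\E_n^{(1,\pm)}[g]}{\EU_{2n}[g]^{1/2}}=\widetilde C_n^{\pm1}(1+\cO(\epsilon_n)).
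\]
Here $\epsilon_n=1/(n\min\{t_1,\pi-t_m\})$, to be read as $1/n$ if $m=0$, and
\begin{align*}
C_n&=\frac{2^{\alpha_0+\alpha_{m+1}}\,\Gamma(\frac12+\alpha_0)^{\frac12}\,\Gamma(\frac12+\alpha_{m+1})^{\frac12}}{\sqrt\pi\,n^{(\alpha_0+\alpha_{m+1})/2}}\,
e^{\frac14(V(1)+V(-1)-2V_0)}\prod_{j=1}^m(2\sin t_j)^{\alpha_j}e^{i\beta_j(\frac\pi2-t_j)},\\
\widetilde C_n&=n^{(\alpha_0-\alpha_{m+1})/2}\,\frac{\Gamma(\frac12+\alpha_{m+1})^{\frac12}}{\Gamma(\frac12+\alpha_0)^{\frac12}}\,
e^{\frac14(V(-1)-V(1))}\prod_{j=1}^m\Big(\tan\frac{t_j}2\Big)^{-\alpha_j}e^{-\frac{i\pi}2\beta_j}.
\end{align*}
\end{theorem}

\begin{theorem}\label{thm2}
Let $\alpha_0=\alpha_{m+1}=0$. As $n\to\infty$, uniformly for $0\le t_1\le\dots\le t_m\le\pi$,
\begin{align*}
\E_n^{(0,+)}[g]&\asymp Fe^{nV_0}\prod_{j=1}^m n^{\alpha_j^2-\beta_j^2}\big(\sin t_j+\tfrac1n\big)^{\alpha_j-\alpha_j^2-\beta_j^2},\\
\E_n^{(2,-)}[g]&\asymp Fe^{nV_0}\prod_{j=1}^m n^{\alpha_j^2-\beta_j^2}\big(\sin t_j+\tfrac1n\big)^{-\alpha_j-\alpha_j^2-\beta_j^2},\\
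\E_n^{(1,\pm)}[g]&\asymp Fe^{nV_0}\prod_{j=1}^m n^{\alpha_j^2-\beta_j^2}\big(\sin\tfrac{t_j}2+\tfrac1n\big)^{\mp\alpha_j-\alpha_j^2-\beta_j^2}\big(\cos\tfrac{t_j}2+\tfrac1n\big)^{\pm\alpha_j-\alpha_j^2-\beta_j^2},
\end{align*}
where
\[
F=\prod_{1\le j<k\le m}\Big(\sin\frac{t_k-t_j}2+\frac1n\Big)^{-2(\alpha_j\alpha_k-\beta_j\beta_k)}\Big(\sin\frac{t_j+t_k}2+\frac1n\Big)^{-2(\alpha_j\alpha_k+\beta_j\beta_k)}.
\]
\end{theorem}

\subsection{Symbols with a gap or an emerging gap}

Let $t_0\in(0,\pi)$. Take $g(e^{it})=e^{V(e^{it})}$ for $|t|\le t_0$, and $g(e^{it})=se^{V(e^{it})}$ for $t_0<|t|\le\pi$. Put
\[
\tau=t_0/4,\qquad \sigma=\sin(t_0/2),\qquad \rho=\tan^2\tau,\qquad \kappa=\pi-t_0 .
\]
Define $\widetilde V(e^{i\varphi})=V(e^{it})$, where $\sin\frac t2=\sigma\sin\frac\varphi2$ and $|t|\le t_0$. In terms of its Fourier coefficients, let
\[
\delta_\infty=e^{-\widetilde V_0/2},\qquad \delta_{-1}=\delta_\infty\exp\Big(-\sum_{k\ge1}\widetilde V_k(-\rho)^k\Big).
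\]

\begin{theorem}\label{thm3}
Let $t_0$ stay bounded away from $0$ and let $n\kappa\to\infty$. Uniformly for $0\le s\le\rho^{2n}$, the ratios of $\E_n^{(0,+)}[g]$, $\E_n^{(2,-)}[g]$ and $\E_n^{(1,\pm)}[g]$ to $\EU_{2n}[g]^{1/2}$ are $\Lambda_n^{-1}$, $2\Lambda_n\cos^2\tau$ and $\widetilde\Lambda_n^{\pm1}$ respectively, up to factors
\[
1+\cO\big((n\kappa)^{-1}+s\rho^{-2n}(n\kappa)^{-1/2}\big).
\]
Here
\[
\Lambda_n=2^{2n-\frac34}(\sin\tau)^n(\cos\tau)^{3n-1}e^{-\frac14V(1)}\frac{\delta_{-1}^{1/2}}{\delta_\infty},\qquad
\widetilde\Lambda_n=2^{\frac14}(\tan\tau)^ne^{-\frac14V(1)}\delta_{-1}^{-1/2}.
\]
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.5]{CGMY}. There $\delta_\infty$ and $\delta_{-1}$ are given by Cauchy integrals over the arc. In the variable $\varphi$, their logarithms become $-\frac12$ times the Poisson integrals of $\widetilde V$ at $0$ and at $-\rho$, which is our definition. The preprint version of that theorem has $(\tan\tau)^{n+1/2}$ in place of $(\tan\tau)^n$. This is a misprint: the proof given there also yields the exponent $n$.
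\end{remark}

\section{Proof of Proposition \ref{identities}}\label{sec:id}

We write $\int$ for integration against normalized arc length on $\T$, and $\cP_N$ for the polynomials of degree at most $N$. For a subspace $\cS\subset\cP_N$, let $\Delta(\cS;g)$ be the Gram determinant in $L^2(g)$ of a basis of $\cS$ that is orthonormal in $L^2(1)$. Let
\[
\cS_d^\pm=\{Q\in\cP_d:\ z^dQ(1/z)=\pm Q(z)\}.
\]
For $Q\in\cS_d^\pm$, the functions $e^{-idt/2}Q(e^{it})$ are the products of one of the four functions $w(t)$ in \eqref{weyl} with a polynomial in $\cos t$. Andr\'eief's identity therefore gives
\begin{equation}\label{gram}
\E_n^{(0,+)}=\Delta(\cS^+_{2n-2}),\quad \E_n^{(2,-)}=\Delta(\cS^-_{2n}),\quad \E_n^{(1,\pm)}=\Delta(\cS^\mp_{2n-1}),\quad \EU_N=\Delta(\cP_{N-1}).
\end{equation}

Let $\omega_k=\int|\Phi_k|^2g$. We use the following standard facts \cite[Section 1.5]{Simon}, with inner products in $L^2(g)$. First,
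\begin{equation}\label{repro}
\langle Q,\Phi_k^*\rangle=\omega_kQ(0)\qquad(Q\in\cP_k).
\end{equation}
Second, for even $g$ there are $\gamma_k\in(-1,1)$ with
\[
\Phi_{k+1}=z\Phi_k-\gamma_k\Phi_k^*,\qquad \langle z\Phi_k,\Phi_k^*\rangle=\gamma_k\omega_k,\qquad \omega_{k+1}=(1-\gamma_k^2)\omega_k.
\]
The polynomial $z\Phi_k\pm\Phi_k^*$ belongs to $z^{k+1}\pm1+z\cS_{k-1}^\pm$ and is orthogonal to $z\cS^\pm_{k-1}$. Its squared norm is $2\omega_k(1\pm\gamma_k)$. Hence
\[
\Delta(\cS_{k+1}^\pm)=\omega_k(1\pm\gamma_k)\,\Delta(\cS^\pm_{k-1}),\qquad \Delta(\cS_{-1}^\pm)=\Delta(\cS_0^-)=1,\quad\Delta(\cS_0^+)=\omega_0 .
\]
Put $\Omega=\prod_{k<n}\omega_{2k}$, $A_\pm=\prod_{k<n}(1\pm\gamma_{2k})$ and $U_n=\prod_{k<n}(1-\gamma_{2k+1})$. Then
\[
\E_n^{(0,+)}=\Omega/U_{n-1},\qquad \E_n^{(2,-)}=\Omega A_+A_-U_n,\qquad \E_n^{(1,\pm)}=\Omega A_\mp,\qquad \EU_{2n}=\Omega^2A_+A_-.
\]
The recurrence at $z=\pm1$ gives
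\begin{equation}\label{pm1}
\Phi^*_{2n-1}(\pm1)=A_\mp U_{n-1},\qquad \Phi_{2n}^*(\pm1)=A_\mp U_n,
\end{equation}
and the proposition follows. \qed

\section{Comparison with a Bernstein--Szeg\H{o} weight}\label{sec:comp}

From now on $N$ is large, and $C,c$ denote positive constants with the uniformity stated in the theorems.

\subsection{The comparison lemma}

We call a polynomial $p$ \emph{adapted} to $g$ if $p(0)=1$, $\deg p\le N/2$, $p$ has no zero in $|z|\le1$, and $h=g|p|^2$ satisfies
\begin{equation}\label{adapted}
|p'/p|\le CN\ \text{ on }\T,\qquad h\le C\ \text{ on }\T,\qquad \int|\log h|\le C/N .
\end{equation}
Put $\mu=h-1$. Since $|\mu|\le\max\{1,h\}|\log h|$, we also have $\int|\mu|\le C/N$.

For the weight $|p|^{-2}$ and $k\ge\deg p$, we have $\int Q\bar p\,|p|^{-2}=\int Q/p=Q(0)$ for $Q\in\cP_k$. By \eqref{repro}, this means
\begin{equation}\label{BS}
\Phi_k^*=p\quad\text{and}\quad\omega_k=1\qquad\text{for the weight }|p|^{-2}.
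\end{equation}

Let $p^*(z)=z^N\overline{p(1/\bar z)}$. Then $B=zp^*/p$ is a Blaschke product of degree $N+1$, equal to $z^{N+1}\bar p/p$ on $\T$. The space $\cH=\{Q/p:Q\in\cP_N\}$ has dimension $N+1$ and is orthogonal to $BH^2$, so $\cH=H^2\ominus BH^2$. Its reproducing kernel in $L^2(1)$ is thus
\[
K(z,\zeta)=\frac{1-B(z)\overline{B(\zeta)}}{1-z\bar\zeta}.
\]
On $\T$ we have $|B'|\le N+1+2|p'/p|\le CN$. Consequently
\begin{equation}\label{K}
|K(z,\zeta)|\le\min\Big\{CN,\frac2{|z-\zeta|}\Big\}\qquad(|z|\le1,\ \zeta\in\T).
\end{equation}
For a bounded function $y$ on $\T$, let $Ty\in\cH$ be the orthogonal projection of $\mu y$ onto $\cH$:
\[
Ty(z)=\int K(z,\cdot)\,\mu\,y .
\]

\begin{lemma}\label{compare}
Let $p$ be adapted to $g$.
\begin{enumerate}
\item[(a)] $\Delta(\cS;g)\asymp\Delta(\cS;|p|^{-2})$, uniformly over all subspaces $\cS\subset\cP_N$.
\item[(b)] If $y+Ty=r$ on $\T$, then $\|y-r\|_\infty\le CN\int|\mu r|$.
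\item[(c)] The functions $f=\Phi_N^*/(\omega_Np)$ and $f^\sharp=\Phi_N/(\omega_Np)$ satisfy
\[
f+Tf=1,\qquad f^\sharp+Tf^\sharp=p^*/p\qquad(|z|\le1).
\]
Moreover, $|f|=|f^\sharp|\le C$ on $\T$, and $\omega_N=1+\cO(1/N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose a basis $\psi_i$ of $\cS/p$ that is orthonormal in $L^2(1)$ and orthogonal in $L^2(h)$. The ratio of the two determinants is $\prod_i\int|\psi_i|^2h$. By Jensen's inequality and $\log x\le x-1$,
\[
\int|\psi_i|^2\log h\ \le\ \log\int|\psi_i|^2h\ \le\ \int|\psi_i|^2\mu .
\]
Sum over $i$, and use $\sum_i|\psi_i(z)|^2\le K(z,z)\le CN$ together with \eqref{adapted}.

(b) The one-dimensional case of (a), combined with \eqref{K}, gives
\[
\|\psi\|_\infty^2\le CN\int|\psi|^2\le CN\int|\psi|^2h\qquad(\psi\in\cH).
\]
Take $\psi=y-r=-Ty$. Then $\int|\psi|^2=-\int\mu(\psi+r)\bar\psi$, so that
\[
\int|\psi|^2h=-\int\mu r\bar\psi\le\|\psi\|_\infty\int|\mu r| .
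\]
The two displays give the claim.

(c) By \eqref{repro} and \eqref{BS}, $\int\psi\bar fh=\psi(0)=\int\psi$ for all $\psi\in\cH$. So the projection of $hf=f+\mu f$ onto $\cH$ is $1$. Likewise, $\int\psi\overline{f^\sharp}h$ and $\int\psi\,\overline{p^*/p}$ both equal the coefficient of $z^N$ in $p\psi$, which gives the second equation. Part (b) with $r=1$ bounds $f$. Finally, $K(0,\cdot)=1$ gives $1/\omega_N=f(0)=1-\int\mu f=1+\cO(1/N)$.
\end{proof}

\subsection{A polynomial substitute for $(1-z)^{-a}$}

\begin{lemma}\label{approx}
Fix $A,\varepsilon>0$. For large $N$ and complex $a$ with $|a|\le A$, there is a polynomial $q_a$ of degree at most $\varepsilon N$, without zeros in $|z|\le1$, such that $q_a(0)=1$ and $q_{\bar a}(\bar z)=\overline{q_a(z)}$. For $|z|\le1$ and $d=|1-z|$, it satisfies
\begin{align}
\log q_a(z)&=-a\log(d+1/N)+\cO(1),\label{q1}\\
q_a'(z)/q_a(z)&=\cO\big(1/(d+1/N)\big),\label{q2}\\
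\log q_a(z)&=-a\log(1-z)+\cO\big((Nd)^{-2}\big)\qquad\text{if }Nd\ge1.\label{q3}
\end{align}
Here $\log q_a(0)=0$, and the constants depend only on $A$ and $\varepsilon$.
\end{lemma}

\begin{proof}
We first treat a small exponent $b$ and then take a power. For an integer $\ell\ge2$, let
\[
\chi(z)=z^\ell\Big(\frac{1+z+\dots+z^{\ell-1}}{\ell}\Big)^2=1+\sum_{k\ge1}\chi_k(1-z)^k.
\]
In the closed disk, $|\chi'|\le3\ell$ and $|\chi|\le4|z|^\ell(\ell d)^{-2}$. For $|b|\le\frac12$, define
\[
R(z)=1+\sum_{k\ge1}\frac{b}{b+k}\chi_k(1-z)^k .
\]
This polynomial has degree less than $3\ell$, and termwise computation shows that
\begin{equation}\label{R}
R'(z)=b\int_0^1x^b\chi'(1-x(1-z))\,dx,\qquad \big((1-z)^bR\big)'=-b(1-z)^{b-1}\chi .
\end{equation}
The first formula gives $|R'|\le6\ell|b|$, so $R=1+\cO(|b|)$ when $\ell d\le1$. When $\ell d\ge1$, integrate the second formula over the segment $[0,z]$, all of whose points are at distance at least $d/2$ from $1$. This gives
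\[
|(1-z)^bR(z)-R(0)|\le C|b|\,d^{\Re b-3}\ell^{-3}\le C|b|\,\ell^{-\Re b}(\ell d)^{-2}.
\]
Both estimates apply at $z=1-1/\ell$, so $R(0)=\ell^{-b}(1+\cO(|b|))$. Hence, for $|b|$ below a small absolute constant $b_0$,
\[
\frac{R(z)}{R(0)}=\begin{cases}\ell^b\,(1+\cO(|b|)),&\ell d\le1,\\ (1-z)^{-b}\big(1+\cO(|b|(\ell d)^{-2})\big),&\ell d\ge1,\end{cases}
\]
with both error terms at most $\frac12$ in modulus. Thus $R/R(0)$ has no zero in the closed disk, and it satisfies \eqref{q1} and \eqref{q3} with $(b,\ell)$ in place of $(a,N)$. It also satisfies \eqref{q2}. For $\ell d\le1$ this follows from $|R'|\le3\ell$. For $\ell d\ge1$ it follows from $(1-z)R'/R=b-b\chi/R$ and $|R|\asymp(\ell d)^{-\Re b}$.

Now fix an integer $L>A/b_0$, and take $b=a/L$, $\ell=\lfloor\varepsilon N/(3L)\rfloor$ and $q_a=(R/R(0))^L$. Since $\ell\asymp N$, all claims follow. In the range $Nd\asymp1$, \eqref{q3} is a consequence of \eqref{q1}.
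\end{proof}

\section{Symbols with Fisher--Hartwig singularities}\label{sec:FH}

Multiplying $g$ by a constant, we may assume that $V_0=0$. Let $W(z)=\sum_{k\ge1}V_kz^k$. For $\alpha$ real and $\beta$ imaginary,
\begin{equation}\label{jump}
|(1-e^{i\theta})^{\alpha+\beta}|^2=|1-e^{i\theta}|^{2\alpha}e^{i\beta(\theta-\pi)}\qquad(0<\theta<2\pi).
\end{equation}
So the symbol \eqref{FH} is $g=|D|^2$, where
\[
D(z)=e^{W(z)}\prod_\nu(1-z/\zeta_\nu)^{a_\nu}
\]
and $(\zeta_\nu,a_\nu)$ runs through the $2m+2$ pairs $(1,\alpha_0)$, $(-1,\alpha_{m+1})$, $(z_j,\alpha_j+\beta_j)$, $(\bar z_j,\alpha_j-\beta_j)$.

We approximate $1/D$ factor by factor. Take $\varepsilon=1/(4m+6)$, and let $p_W$ be the Taylor polynomial of $e^{-W}$ of degree $\lfloor\varepsilon N\rfloor$. Then $e^Wp_W=1+\cO(e^{-cN})$ on a disk of radius greater than $1$. Put
\[
p(z)=p_W(z)\prod_\nu q_{a_\nu}(z/\zeta_\nu).
\]
This polynomial has real coefficients and degree at most $N/2$. By Lemma \ref{approx}, the $\nu$th factor contributes to $\log h=\log|Dp|^2$ the amount
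\begin{equation}\label{logh}
2\Re a_\nu\log(Nd)+\cO(1)\quad\text{if }Nd\le1,\qquad \cO((Nd)^{-2})\quad\text{if }Nd\ge1,
\end{equation}
where $d=|z-\zeta_\nu|$. This contribution is bounded above, because $\Re a_\nu\ge0$, and its $L^1$ norm is $\cO(1/N)$. Together with \eqref{q2}, this shows that \emph{$p$ is adapted to $g$, wherever the points $\zeta_\nu$ are}.

\subsection{Asymptotics for $\Phi_N^*(\pm1)$}

\begin{proposition}\label{point}
Let $x=1$ and $\alpha=\alpha_0$, or $x=-1$ and $\alpha=\alpha_{m+1}$. Write $D(z)=(1-xz)^\alpha H(z)$, and let $u\le2$ be the distance from $x$ to the other $2m+1$ points $\zeta_\nu$. If $Nu\ge4$, then
\[
\Phi_N^*(x)=\frac{\sqrt\pi\,N^\alpha}{4^\alpha\,\Gamma(\alpha+\frac12)\,H(x)}\Big(1+\cO\Big(\frac1{Nu}\Big)\Big).
\]
\end{proposition}

\begin{proof}
After replacing $z$ by $-z$ if necessary, we may take $x=1$. We compare $g$ with $g_0=|1-z|^{2\alpha}$, whose associated objects carry a subscript $0$.

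The Verblunsky coefficients of $g_0$ are classical, and can be found as follows. On $\T$ we have $z\partial_z[(z-1)g_0]=((1+\alpha)z+\alpha)g_0$. The integral of $z\partial_z[(z-1)g_0\Phi_k\overline{\Phi_k^*}]$ vanishes. By orthogonality, this says that $(k+1+\alpha)\gamma_k=(k+\alpha)\gamma_{k-1}$, where $\gamma_{k-1}=-\Phi_k(0)$ and $\gamma_{-1}=-1$. So $\gamma_k=-\alpha/(k+1+\alpha)$, and
\begin{equation}\label{pure}
\Phi_{N,0}^*(1)=\prod_{k=1}^N\frac{k+2\alpha}{k+\alpha}=\frac{\sqrt\pi\,N^\alpha}{4^\alpha\,\Gamma(\alpha+\frac12)}\big(1+\cO(1/N)\big).
\end{equation}

Write $p=p_0p_1$, where $p_0=q_\alpha$ is adapted to $g_0$. On the arc $J=\{z\in\T:|z-1|\le u/2\}$, \eqref{q2} and \eqref{q3} give
\begin{equation}\label{onJ}
Hp_1=1+\cO((Nu)^{-2}),\qquad |p_1'/p_1|\le C/u .
\end{equation}
On $\T$ we have $h=h_0|Hp_1|^2$ and $B=B_0\eta$, with $\eta=\bar p_1/p_1$. Therefore, for $z,\zeta\in J$,
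\[
|\mu(\zeta)-\mu_0(\zeta)|\le\frac C{(Nu)^2},\qquad |K(z,\zeta)-K_0(z,\zeta)|=\frac{|\eta(z)-\eta(\zeta)|}{|z-\zeta|}\le\frac Cu .
\]

By Lemma \ref{compare}(c), the difference $y=f-f_0$ solves $y+T_0y=r$, where $r=(T_0-T)f$. We have $|r|\le C$ on $\T$, by \eqref{K} and the bound on $f$. If $z\in\T$ and $|z-1|\le u/4$, then both kernels $K(z,\cdot)$ and $K_0(z,\cdot)$ are at most $8/u$ outside $J$, so
\[
|r(z)|\le C\int_J\Big(|K-K_0|\,|\mu_0|+|K|\,|\mu-\mu_0|\Big)+\frac Cu\int\big(|\mu|+|\mu_0|\big)\le\frac C{Nu}.
\]
If $|z-1|>u/4$, then $|\mu_0(z)|\le C(N|z-1|)^{-2}$ by \eqref{logh}. Splitting the integral accordingly, we get $N\int|\mu_0r|\le C/(Nu)$. Lemma \ref{compare}(b), applied to $g_0$, now gives
\[
f(1)=f_0(1)+\cO(1/(Nu)).
\]
By \eqref{pure} and \eqref{q1}, $|f_0(1)|\asymp1$. Using \eqref{onJ} and Lemma \ref{compare}(c), we conclude that
\[
\frac{\Phi_N^*(1)}{\Phi^*_{N,0}(1)}=\frac{\omega_N}{\omega_{N,0}}\;p_1(1)\;\frac{f(1)}{f_0(1)}=\frac1{H(1)}\Big(1+\cO\Big(\frac1{Nu}\Big)\Big).\qedhere
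\]
\end{proof}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm1}]
In Proposition \ref{point}, $u\asymp t_1$ for $x=1$ and $u\asymp\pi-t_m$ for $x=-1$ (and $u=2$ if $m=0$). By \eqref{jump}, the values $H(x)$ in the two cases are
\[
e^{\frac12V(1)}2^{\alpha_{m+1}}\prod_{j=1}^m\Big(2\sin\frac{t_j}2\Big)^{2\alpha_j}e^{i\beta_j(\pi-t_j)}
\qquad\text{and}\qquad
e^{\frac12V(-1)}2^{\alpha_0}\prod_{j=1}^m\Big(2\cos\frac{t_j}2\Big)^{2\alpha_j}e^{-i\beta_jt_j}.
\]
For $N\in\{2n-1,2n\}$ and $M$ large, it follows that
\[
\Phi_N^*(1)\Phi_N^*(-1)=C_n^{-2}(1+\cO(\epsilon_n)),\qquad \Phi_N^*(1)/\Phi_N^*(-1)=\widetilde C_n^2(1+\cO(\epsilon_n)).
\]
Now apply Proposition \ref{identities}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $N=2n$. By \eqref{gram} and Lemma \ref{compare}(a), replacing $g$ by $|p|^{-2}$ changes each average by a factor $e^{\cO(1)}$. Proposition \ref{identities} for the weight $|p|^{-2}$, together with \eqref{BS}, then gives
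\begin{equation}\label{reduce}
\E_n^{(0,+)}[g]^2\asymp\frac{e^\Sigma}{p(1)p(-1)},\qquad \E_n^{(2,-)}[g]^2\asymp e^\Sigma p(1)p(-1),\qquad \E_n^{(1,\pm)}[g]^2\asymp e^\Sigma\frac{p(\pm1)}{p(\mp1)},
\end{equation}
where $e^\Sigma=\EU_N[|p|^{-2}]$.

Write $\lambda=\log p=\sum_{k\ge1}\lambda_kz^k$. By \eqref{q1},
\begin{equation}\label{lambda}
\lambda(z)=-\sum_\nu a_\nu\log(|z-\zeta_\nu|+1/N)+\cO(1)\qquad(z\in\T).
\end{equation}
The strong Szeg\H{o} theorem \cite[Chapter 6]{Simon} states that $\EU_k[e^v]\to\exp\sum_{l\ge1}l|v_l|^2$ as $k\to\infty$, if $v=\sum v_lz^l$ is real on $\T$, analytic near $\T$, and $v_0=0$. By \eqref{BS}, $\EU_k[|p|^{-2}]=\omega_0\cdots\omega_{k-1}$ is constant for $k\ge\deg p$, so it equals its limit. Hence
\[
\Sigma=\sum_{k\ge1}k|\lambda_k|^2=\int z\lambda'\log|p|^2=\int z\lambda'\log h-\int z\lambda'\,\overline{\log D}.
\]
The term containing $\log h$ is $\cO(1)$ by \eqref{adapted}. By Parseval's identity,
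\[
-\int z\lambda'\,\overline{\log D}=\sum_\nu\bar a_\nu\lambda(\zeta_\nu)-\int\lambda\,\overline{zW'}.
\]
The last integral is $\cO(1)$, because $\int|\lambda|\le C$ by \eqref{lambda}. Inserting \eqref{lambda} and taking real parts, we obtain
\begin{equation}\label{Sigma}
\Sigma=-\sum_{\nu,\nu'}\Re(\bar a_\nu a_{\nu'})\log\big(|\zeta_\nu-\zeta_{\nu'}|+1/N\big)+\cO(1).
\end{equation}

The terms with $\nu=\nu'$ give powers of $n$, the pairs $\{z_j,\bar z_j\}$ give powers of $\sin t_j+\frac1n$, and the remaining pairs give $F^2$:
\[
e^{\Sigma/2}\asymp F\prod_{j=1}^mn^{\alpha_j^2-\beta_j^2}\big(\sin t_j+\tfrac1n\big)^{-\alpha_j^2-\beta_j^2}.
\]
Also, by \eqref{lambda},
\[
p(1)\asymp\prod_{j=1}^m\big(\sin\tfrac{t_j}2+\tfrac1n\big)^{-2\alpha_j},\qquad p(-1)\asymp\prod_{j=1}^m\big(\cos\tfrac{t_j}2+\tfrac1n\big)^{-2\alpha_j}.
\]
Since $(\sin\frac t2+\frac1n)(\cos\frac t2+\frac1n)\asymp\sin t+\frac1n$ on $[0,\pi]$, the theorem follows from \eqref{reduce}.
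\end{proof}

\begin{remark}
Lemma \ref{compare}(a) gives $\log\EU_N[g]=\Sigma+\cO(1)$, and neither this nor \eqref{Sigma} uses the symmetry of $g$. So the same argument proves \cite[Theorem 1.1]{Fahs}.
\end{remark}

\section{Symbols with a gap or an emerging gap}\label{sec:gap}

Multiplying $g$ by a constant, we may assume that $\widetilde V_0=0$. Constants may now depend on the lower bound for $t_0$. Note that $1-\rho\asymp\kappa$. We open up the arc $|t|\le t_0$ to a full circle by setting
\[
X=z+1/z=2-\sigma^2(2-\xi-1/\xi),\qquad |\xi|\le1.
\]
The arc corresponds to $\xi=e^{i\varphi}$ and the gap to $\xi\in(-1,-\rho]$. The points $z=1$ and $z=-1$ correspond to $\xi=1$ and $\xi=-\rho$. On the arc,
\begin{equation}\label{change}
\cos\frac t2=\frac{|1+\rho\xi|}{1+\rho},\qquad dt=\frac{\sigma(1+\rho)}2\,\frac{|1+\xi|}{|1+\rho\xi|}\,d\varphi .
\end{equation}
Since $V$ is an analytic function of $X$ near $[-2,2]$, the function $\widetilde V$ is analytic and bounded in an annulus independent of $t_0$.

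\subsection{Reduction to $s=0$}

Let $g^\circ$ be the symbol with $s=0$, and let $Q\in\cP_{2n}$ satisfy $\int|Q|^2g^\circ=1$. On $\T$, the function $\Pi=|Q(z)|^2+|Q(\bar z)|^2$ is a polynomial in $X$ of degree at most $2n$. Hence
\[
G(\xi)=\xi^{2n}\,\Pi\,\frac{1+\xi}{1+\rho\xi}
\]
is analytic for $|\xi|\le1$. By \eqref{change}, $\int|G|\le C$, so Cauchy's formula gives $|G(\xi)|\le C/(1-|\xi|)$.

For $|\xi|\le\sqrt\rho$ we have $|1+\rho\xi|\le3|1+\xi|$, and so $|\Pi|\le C|\xi|^{-2n}/\kappa$. For the remaining $\xi$, apply the maximum principle in the variable $X$ inside the ellipse $|\xi|=\sqrt\rho$. On the whole gap we obtain
\begin{equation}\label{growth}
|Q(z)|^2\le C\kappa^{-1}\big(|\xi|^{-2n}+\rho^{-n}\big).
\end{equation}

For $t\in(t_0,\pi]$, write $|\xi|=e^{-2v}$ and $\rho=e^{-2v_0}$. Then $\cosh v=\sin(t/2)/\sigma$, and convexity gives
\[
v_0-v\ge\frac{\cosh v_0-\cosh v}{\sinh v_0}=\frac{1-\sin(t/2)}{\cos(t_0/2)}\ge\frac{c(\pi-t)^2}\kappa .
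\]
So the integral of the right side of \eqref{growth} over the gap is at most
\[
C\rho^{-2n}\big((n\kappa)^{-1/2}+\rho^n\big)\le C\rho^{-2n}(n\kappa)^{-1/2}.
\]

Given $\cS\subset\cP_{2n}$, choose a basis $Q_i$ that is orthonormal for $g^\circ$ and orthogonal for $g$. The sum $\sum_i|Q_i(z)|^2$ is the maximum of $|Q(z)|^2$ over unit vectors $Q\in\cS$, so it also obeys \eqref{growth}. Therefore
\[
1\le\frac{\Delta(\cS;g)}{\Delta(\cS;g^\circ)}=\prod_i\Big(1+s\int_{\rm gap}|Q_i|^2e^V\Big)\le\exp\big(Cs\rho^{-2n}(n\kappa)^{-1/2}\big).
\]
By \eqref{gram}, it suffices to prove Theorem \ref{thm3} for $s=0$.

\subsection{Proof of Theorem \ref{thm3} for $s=0$}

Let $\pi_n^-$ and $\pi_n^+$ be the monic orthogonal polynomials of degree $n$ in $X$ for the measures $g\,dt$ and $g\cos^2(t/2)\,dt$. The orthogonality of $z\Phi_k+\Phi_k^*$ noted in Section \ref{sec:id} gives Szeg\H{o}'s formulas
\[
\pi_n^-=z^{-n}(z\Phi_{2n-1}+\Phi_{2n-1}^*),\qquad \pi_n^+=z^{-n}(z\Phi_{2n}+\Phi^*_{2n})/(1+z).
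\]
In particular, $\Phi_{2n-1}^*(\pm1)=\frac12|\pi_n^-(\pm2)|$ and $\Phi^*_{2n}(1)=\pi_n^+(2)$.

By \eqref{change}, the two measures are constant multiples of $|D_\pm|^2d\varphi$, where
\[
D_\pm(\xi)=e^{\widetilde W(\xi)}(1+\xi)^{1/2}(1+\rho\xi)^{\pm1/2},\qquad \widetilde W(\xi)=\sum_{k\ge1}\widetilde V_k\xi^k .
\]
Let $\Psi_\pm$ be the monic orthogonal polynomial of degree $N=2n-1$ for the weight $|D_\pm|^2$. The first of Szeg\H{o}'s formulas, applied in the variable $\xi$, gives
\begin{equation}\label{pi}
\pi_n^\pm=\sigma^{2n}\xi^{-n}(\xi\Psi_\pm+\Psi_\pm^*).
\end{equation}

With $\varepsilon=1/8$, put
\[
p_+=p_{\widetilde W}(\xi)\,q_{1/2}(-\xi)\,q_{1/2}(-\rho\xi),\qquad p_-=(1+\rho\xi)\,p_+,
\]
so that $D_+p_+=D_-p_-$. In the closed disk, $|1+\rho\xi|\ge\max\{1-\rho,|1+\xi|/2\}$, and $N(1-\rho)\to\infty$. Lemma \ref{approx} therefore shows, as in \eqref{logh}, that $p_\pm$ is adapted to $|D_\pm|^2$ and that
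\[
\log(D_\pm p_\pm)=\cO\big((N|1+\xi|)^{-2}\big)\qquad\text{if }N|1+\xi|\ge1.
\]

Apply Lemma \ref{compare}(c) to these weights. By \eqref{K}, $Tf(1)=\cO(1/N)$, since $\mu=\cO(N^{-2})$ on the right half of the circle. Also by \eqref{K}, $Tf$ and $Tf^\sharp$ are $\cO(1/(N\kappa))$ at $-\rho$. The Blaschke product $p_\pm^*/p_\pm$ vanishes to order at least $N/2$ at $0$, so its modulus at $-\rho$ is at most $\rho^{N/2}=\cO(1/(N\kappa))$. Hence
\[
D_\pm\Psi_\pm^*=1+\cO(1/(N\kappa))\ \text{ at }\xi=1\text{ and }\xi=-\rho,\qquad D_\pm\Psi_\pm=\cO(1/(N\kappa))\ \text{ at }\xi=-\rho .
\]

We have $\Psi_\pm(1)=\Psi_\pm^*(1)$, $D_\pm(1)=\sqrt2\,e^{V(1)/2}(\cos\tau)^{\mp1}$ and $D_-(-\rho)=\cos\tau/\delta_{-1}$. So \eqref{pi} yields, up to factors $1+\cO(1/(n\kappa))$,
\[
\Phi^*_{2n-1}(1)=\frac{\sigma^{2n}e^{-V(1)/2}}{\sqrt2\cos\tau},\qquad
\Phi^*_{2n-1}(-1)=\frac{\sigma^{2n}\delta_{-1}}{2\rho^n\cos\tau},\qquad
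\frac{\Phi^*_{2n}(1)}{\Phi^*_{2n-1}(1)}=2\cos^2\tau .
\]
The product of the first two values is $\Lambda_n^2$, and their quotient is $\widetilde\Lambda_n^2$. By \eqref{pm1}, the ratio $\Phi^*_{2n}/\Phi^*_{2n-1}$ has the same value at $-1$ as at $1$. Proposition \ref{identities} completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{ADT} A. Aptekarev, S. Denisov and D. Tulyakov, On a problem by Steklov, arXiv:1402.1145.
\bibitem{AN} T. Assiotis and J. Najnudel, Moments of C$\beta$E field partition function, $\mathsf{Sine}_\beta$ correlations and stochastic zeta, arXiv:2602.08739.
\bibitem{Badkov} V. M. Badkov, Asymptotic and extremal properties of orthogonal polynomials in the presence of singularities in the weight, \emph{Trudy Mat. Inst. Steklov.} 198 (1992).
\bibitem{BR} J. Baik and E. M. Rains, Algebraic aspects of increasing subsequences, \emph{Duke Math. J.} 109 (2001), 1--65.
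\bibitem{BF} P. Bourgade and H. Falconet, Liouville quantum gravity from random matrix dynamics, preprint (2022).
\bibitem{BD} N. Bradinoff and M. Duits, On Toeplitz determinants and CUE linear statistics with slow Fourier decay, arXiv:2608.13182.
\bibitem{CMNN} R. Chhaibi, P.-L. M\'eliot, J. Najnudel and A. Nikeghbali, Fisher--Hartwig asymptotics and critical moments for the circular beta ensemble, arXiv:2611.02205.
\bibitem{CGMY} T. Claeys, G. Glesner, A. Minakov and M. Yang, Asymptotics for averages over classical orthogonal ensembles, \emph{Int. Math. Res. Not.} (2021), rnaa354. Numbering refers to the 2020 preprint.
\bibitem{CK} T. Claeys and I. Krasovsky, Toeplitz determinants with merging singularities, \emph{Duke Math. J.} 164 (2015), 2897--2987.
\bibitem{DIK} P. Deift, A. Its and I. Krasovsky, Asymptotics of Toeplitz, Hankel, and Toeplitz+Hankel determinants with Fisher--Hartwig singularities, \emph{Ann. of Math.} 174 (2011), 1243--1299.
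\bibitem{Fahs} B. Fahs, Uniform asymptotics of Toeplitz determinants with Fisher--Hartwig singularities, \emph{Comm. Math. Phys.} 383 (2021); arXiv:1909.07362.
\bibitem{FK} J. Forkel and J. P. Keating, The classical compact groups and Gaussian multiplicative chaos, \emph{Nonlinearity} 34 (2021).
\bibitem{Simon} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 1}, American Mathematical Society, 2005.
\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.
\end{thebibliography}

\end{document}
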